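\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\kS}{{\mathcal S}}
\newcommand{\kM}{{\mathcal M}}
\newcommand{\kP}{{\mathcal P}}
\newcommand{\kL}{{\mathcal L}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Negative eigenvalues of Schoenberg matrices:\\ a dichotomy for continuous radial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

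\begin{document}
\maketitle

\begin{abstract}
We determine the number of negative squares of an arbitrary continuous real radial function $g(|\cdot|)$ on $\R^n$, $n\ge2$. If $g$ is conditionally positive definite of least order $m$, this number equals $\binom{n+m-1}{n}$, and $m$ is the number of negative squares of $g$ on the line. In every other case there are Schoenberg matrices $(g(|x_i-x_j|))$ of all large sizes in which a fixed positive proportion of the eigenvalues is negative. Nothing is assumed about the behavior of $g$ at infinity. In particular, each function from $\Phi_1\backslash\Phi_2$ has infinitely many negative squares on the plane, as conjectured by Golinskii, Malamud and Oridoroga. Examples show that the proportion has no positive lower bound independent of $g$, and that the dichotomy fails for $n=1$.
\end{abstract}

\textbf{Key words}. Schoenberg matrices, negative squares, conditionally positive definite functions, Schoenberg kernels, local polynomial approximation

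\section{Introduction}

Functions with finitely many negative squares are the closest indefinite relatives of positive definite functions. The analog of Bochner's theorem for such functions on the line is due to M.~Krein \cite{Kr}; see also Stewart \cite{St}, and Sasv\'ari's book \cite{Sas} for the theory on groups. This paper concerns radial functions of several variables, for which the picture turns out to be much more rigid.

Throughout, $g$ is a real-valued continuous function on $\R_+=[0,\infty)$. Its {\it Schoenberg matrix} on a finite set $X=\{x_i\}\subset\R^n$ is $\kS_X(g):=(g(|x_i-x_j|))_{i,j}$. We write $\kappa^-(g,X)$ for the number of negative eigenvalues of this matrix, with multiplicity, and call
$$ \kappa_n^-(g):=\sup\{\kappa^-(g,X):\ X\subset\R^n,\ \#X<\infty\} $$
the {\it number of negative squares} of $g$ on $\R^n$. The functions with $\kappa_n^-(g)=0$ form the class $\Phi_n$. By Schoenberg's theorem \cite{Sch}, they are the integrals $\int_{\R_+}\Omega_n(rt)\,\nu(dt)$ against finite positive measures $\nu$. Here
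\begin{equation}\label{kernel}
\Omega_n(|x|)=\int_{S^{n-1}}e^{i(u,x)}\sigma_n(du)=\sum_{l=0}^\infty(-1)^l\omega_l|x|^{2l},\qquad \omega_l=\omega_l(n)>0,
\end{equation}
and $\sigma_n$ is the uniform probability measure on the unit sphere. The standard bounds for Bessel functions give
\begin{equation}\label{decay}
|\Omega_n(s)|\le C_ns^{-1/2},\qquad s>0,\quad n\ge2 .
\end{equation}

Our starting point is the following result of Golinskii, Malamud and Oridoroga \cite[Theorem 1.4]{GMO}.

\medskip
{\bf Theorem GMO}. {\it If $g$ has a finite nonnegative limit at infinity and $g\notin\Phi_n$, then $\kappa_n^-(g)=\infty$. Consequently, $\kappa_{n+1}^-(g)=\infty$ whenever $g\in\Phi_n\backslash\Phi_{n+1}$ and $n\ge2$.}
\medskip

Functions from $\Phi_1$ need not have a limit. It is conjectured in \cite{GMO} that nevertheless $\kappa_2^-(g)=\infty$ for all $g\in\Phi_1\backslash\Phi_2$, and this is verified there under restrictions on the measure $\nu$. We compute $\kappa_n^-(g)$ for every continuous $g$, bounded or not. The answer involves a notion familiar from interpolation theory \cite{Mic}.

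Let $\kM$ be the space of real finitely supported measures on $\R^n$, with the total variation norm and the bilinear form
$$ [\mu,\sigma]:=\iint G(x-y)\,\mu(dx)\,\sigma(dy),\qquad G(x):=g(|x|). $$
Let $\kP_k$ be the space of real polynomials on $\R^n$ of degree {\it less than} $k$. Thus $\kP_0=\{0\}$ and $\dim\kP_k=\binom{n+k-1}{n}$. Let $\kM_k\subset\kM$ be the annihilator of $\kP_k$.

\begin{definition}
A function $g$ is {\it conditionally positive definite (CPD) of order $k$} on $\R^n$ if $[\mu,\mu]\ge0$ for all $\mu\in\kM_k$. The least such integer $k\ge0$ is denoted by $m_n(g)$. If there is none, $m_n(g):=\infty$.
\end{definition}

\begin{theorem}\label{main}
Let $n\ge2$, and let $g$ be a real-valued continuous function on $\R_+$.
\begin{enumerate}
\item[\em (i)] If $m_n(g)=\infty$, then $\kappa_n^-(g)=\infty$. Moreover, there is $C=C(g,n)$ such that
\begin{equation}\label{linear}
\text{for each } j\in\N \text{ some } X\subset\R^n \text{ satisfies } \#X\le Cj,\ \ \kappa^-(g,X)\ge j.
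\end{equation}
\item[\em (ii)] If $m=m_n(g)<\infty$, then
$$ \kappa_n^-(g)=\binom{n+m-1}{n}. $$
In this case $m=\kappa_1^-(g)$, and $m$ is the least integer $l\ge0$ for which $(-1)^lr^{-2l}g(r)$ has a finite nonnegative limit as $r\to\infty$.
\end{enumerate}
\end{theorem}

So the maximal number of negative eigenvalues of an $N\times N$ Schoenberg matrix either grows linearly in $N$, which is the fastest possible order, or stabilizes at one of the values
$$ 0,\quad 1,\quad n+1,\quad \binom{n+2}{2},\quad \binom{n+3}{3},\ \ldots $$
All these values occur. The hypothesis of Theorem GMO is the case $l=0$ of the limit condition in (ii), and it forces $m=0$ there. The equality $\kappa_1^-(g)=0$ has the same effect. This proves the conjecture, in a quantitative form.

\begin{corollary}\label{conj}
Let $n\ge2$ and $g\in\Phi_1\backslash\Phi_n$. Then \eqref{linear} holds. In particular, $\kappa_2^-(g)=\infty$ for every $g\in\Phi_1\backslash\Phi_2$.
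\end{corollary}

Let us indicate what we owe to earlier work. Regular polygons and distant translates of one configuration are both used in \cite{GMO}, and the proof of Theorem GMO in fact yields \eqref{linear} under its hypothesis. The inequality $\kappa_n^-(g)\le\dim\kP_m$ is a standard codimension count. The integral representation of CPD functions used in Section \ref{secfin} is known too, see \cite{GV, Sun, GHS}. Finally, in the general theory \cite{Sas} a bounded function with finitely many negative squares differs from a positive definite one by a finite combination of characters. That fact, which we do not use, offers another route to the qualitative part of Corollary \ref{conj}. It does not control the size of $X$, and Example \ref{line} shows that \eqref{linear} can fail for bounded functions on the line with infinitely many negative squares.

Part (i) of Theorem \ref{main} is proved in Section \ref{secinf}, and part (ii) in Section \ref{secfin}. Section \ref{secex} contains the examples.

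\section{Schoenberg matrices with a positive proportion of negative eigenvalues}\label{secinf}

In this section $n\ge2$. We suppose that \eqref{linear} fails, meaning that it holds for no constant $C$. We deduce in turn that $g$ grows at most polynomially, that its differences of high order are bounded, and that it is CPD.

The form $[\cdot,\cdot]$ is invariant under isometries of $\R^n$. If $\mu_1,\ldots,\mu_s\in\kM$ are supported in $X$, their Gram matrix $([\mu_i,\mu_l])$ has the form $V^*\kS_X(g)V$. Hence it has at most $\kappa^-(g,X)$ negative eigenvalues. We use both facts without further mention.

\subsection{Polynomial growth}

\begin{lemma}\label{growth}
If \eqref{linear} fails, there are $C_0,\alpha>0$ such that
\begin{equation}\label{poly}
|g(r)|\le C_0(1+r)^\alpha,\qquad r\ge0.
\end{equation}
\end{lemma}
\begin{proof}
There is $j\ge2$ such that $\kappa^-(g,X)<j$ whenever $\#X\le2j$. Put $M(r):=\max_{[0,r]}|g|$ and $q:=\cos\frac{\pi}{2j}\in(0,1)$. Let $X$ be the vertex set of a regular $2j$-gon of diameter $r$. Then
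$$ \kS_X(g)=g(r)J+W, $$
where the permutation matrix $J$ exchanges opposite vertices, and the entries of $W$ are at most $M(qr)$ in modulus. The eigenvalues of $J$ are $\pm1$, each of multiplicity $j$. If $|g(r)|>\|W\|$, then $\kS_X(g)$ would have $j$ negative eigenvalues. So $|g(r)|\le2jM(qr)$ for all $r>0$, and hence $M(r)\le2jM(qr)$. Iteration gives \eqref{poly}.
\end{proof}

\subsection{Local approximation by polynomials}

Assume \eqref{poly} and fix an integer $k>\alpha$. Let $B(x,h)$ be the closed ball with center $x$ and radius $h$. As in the theory of Campanato spaces \cite{Cam}, we compare at different scales the quantities
$$ A(x,h):=\min_{P\in\kP_k}\ \max_{B(x,h)}|G-P|. $$
Clearly,
\begin{equation}\label{dual}
|[\delta_a,\mu]|\le\|\mu\|\,A(x-a,h),\qquad \mu\in\kM_k,\quad \supp\mu\subset B(x,h).
\end{equation}
Conversely, put $p:=\dim\kP_k+2$. For each ball there is $\mu\in\kM_k$ with
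\begin{equation}\label{extremal}
\supp\mu\subset B(x,h),\quad \#\supp\mu\le p,\quad \|\mu\|\le1,\quad [\delta_0,\mu]=A(x,h).
\end{equation}
Indeed, let $P_1,\ldots,P_{p-2}$ be a basis of $\kP_k$. By the Hahn--Banach and Riesz theorems, the point $(0,\ldots,0,A(x,h))\in\R^{p-1}$ lies in the (compact) convex hull of the vectors $\pm(P_1(y),\ldots,P_{p-2}(y),G(y))$, $y\in B(x,h)$. By Carath\'eodory's theorem, $p$ of these vectors suffice.

Fix a smooth real radial function $\psi$, supported in $B(0,1)$, such that $P*\psi=P$ for all $P\in\kP_k$. A suitable linear combination of dilates of a radial bump function will do. Note that $\int\psi=1$, and put $\psi_L:=L^{-n}\psi(\cdot/L)$. There is a constant $C_1=C_1(n,k,\psi)$ such that
\begin{equation}\label{smooth1}
|G(x)-G*\psi_L(x)|\le C_1A(x,L),
\end{equation}
and, for $\mu\in\kM_k$ supported in $B(x,h)$ and $L\ge h$,
\begin{equation}\label{smooth2}
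\Bigl|\int G*\psi_L\,d\mu\Bigr|\le C_1\|\mu\|\Bigl(\frac hL\Bigr)^kA(x,2L).
\end{equation}
To see this, subtract from $G$ its best approximation $P$ on the ball occurring on the right. This does not change the left-hand sides, and \eqref{smooth1} follows at once. The derivatives of order $k$ of $(G-P)*\psi_L$ are $O(L^{-k}A(x,2L))$ on $B(x,h)$, so \eqref{smooth2} follows from Taylor's formula at $x$.

We also need a fact from linear algebra.

\begin{lemma}\label{rows}
For $j\in\N$ and $\varepsilon\in(0,1)$ there are $T\in\N$ and $\theta>0$ with the following property. Let $f_1,\ldots,f_T$ map a set $Z$ into $[-1,1]$, and suppose that for any $i\ne l$ there is $z\in Z$ with $|f_i(z)-f_l(z)|\ge\varepsilon$. Then all singular values of some $j\times j$ matrix $(f_{i_r}(z_s))_{r,s=1}^j$ are at least $\theta$.
\end{lemma}
\begin{proof}
Take $T>(1+2/\varepsilon)^j$. Consider all $T\times T^2$ matrices with entries in $[-1,1]$ whose rows are at mutual $\ell^\infty$-distances at least $\varepsilon$. By comparison of volumes, the unit ball of a $d$-dimensional normed space contains at most $(1+2/\varepsilon)^d$ points separated in this way. So each of these matrices has rank at least $j$. The maximum, over $j\times j$ submatrices, of the least singular value is therefore a positive continuous function on a compact set. Let $\theta$ be its minimum. Choosing a suitable $z$ for each pair $(i,l)$, arbitrarily if $i=l$, produces a matrix from this set.
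\end{proof}

The next statement is the main step. Its point is that the bound does not depend on $x$.

\begin{proposition}\label{uniform}
Suppose that \eqref{linear} fails, and let $\alpha$ and $k$ be as above. Then there is $C_2$ such that
\begin{equation}\label{camp}
A(x,h)\le C_2h^\alpha,\qquad x\in\R^n,\quad h\ge1.
\end{equation}
\end{proposition}
\begin{proof}
Put $E(R):=\sup\{h^{-\alpha}A(x,h):|x|\le R,\ h\ge1\}$. By \eqref{poly},
\begin{equation}\label{apriori}
h^{-\alpha}A(x,h)\le C_0(2+|x|/h)^\alpha,\qquad h\ge1,
\end{equation}
so the nondecreasing function $E$ is $O(R^\alpha)$. Assume that $E(R)\to\infty$. Because of the growth bound, there are arbitrarily large $R$ with
\begin{equation}\label{doubling}
E(3R)\le\Lambda E(R),\qquad \Lambda:=3^{\alpha+1}.
\end{equation}
Below, $R$ tends to infinity through such values.

Fix $K\ge1$ with $C_1K^{-k}(2K)^\alpha\le1/4$, and put $\eta:=1/(8\|\psi\|_{L^1})$. Let $j\in\N$ be arbitrary, and take $T,\theta$ from Lemma \ref{rows} for $\varepsilon=\eta/\Lambda$. None of these constants depends on $R$. Now choose $|x|\le R$ and $h\ge1$ so that
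$$ A(x,h)\ge D/2,\qquad D:=h^\alpha E(R). $$
By \eqref{apriori}, $h/R\to0$. So we may assume that $(2T+3)Kh\le R$. Take $\mu$ as in \eqref{extremal}, and put $w(y):=[\delta_y,\mu]$.

{\it Step 1: $w$ oscillates.} We have $w(0)\ge D/2$, whereas \eqref{smooth2} gives
$$ \Bigl|\int w(y)\psi_{Kh}(y)\,dy\Bigr|=\Bigl|\int G*\psi_{Kh}\,d\mu\Bigr|\le C_1K^{-k}(2Kh)^\alpha E(R)\le\frac D4. $$
Hence there is $y$ with $|y|\le Kh$ and $|w(0)-w(y)|\ge2\eta D$.

{\it Step 2: congruent copies of $\mu$ separate many points.} Put $a_i:=iKh\,e_1$, $1\le i\le T$, where $e_1$ is a unit vector. Let $Z\subset\kM_k$ consist of the images $\gamma\mu$ of $\mu$ under all isometries $\gamma$ with $|\gamma(0)|\le(T+1)Kh$.

Let $i\ne l$. Since $n\ge2$ and $|a_i-a_l|\ge|y|$, there is a point $z$ with $|z|=|z-y|=|a_i-a_l|$. For one of the points $b\in\{0,y\}$ we have $|w(z)-w(b)|\ge\eta D$. Take an isometry with $\gamma(z)=a_i$ and $\gamma(b)=a_l$. Then $|\gamma(0)|\le|a_l|+|b|$, so $\sigma=\gamma\mu$ belongs to $Z$, and
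\begin{equation}\label{separate}
\bigl|[\delta_{a_i},\sigma]-[\delta_{a_l},\sigma]\bigr|=|w(z)-w(b)|\ge\eta D.
\end{equation}

{\it Step 3: a Gram matrix.} Each $\sigma\in Z$ is supported in a ball of radius $h$ whose center has norm at most $R+(T+1)Kh$. This center lies within distance $3R$ of every $a_i$ and of every atom of every $\sigma'\in Z$. So \eqref{dual} and \eqref{doubling} yield
\begin{equation}\label{entries}
|[\delta_{a_i},\sigma]|\le\Lambda D,\qquad |[\sigma',\sigma]|\le\Lambda D.
\end{equation}
On the other hand, by \eqref{poly},
$$ |[\delta_{a_i},\delta_{a_l}]|\le C_3h^\alpha=\frac{C_3D}{E(R)},\qquad C_3:=C_0(1+TK)^\alpha. $$
By \eqref{separate} and \eqref{entries}, Lemma \ref{rows} applies to $f_i(\sigma)=[\delta_{a_i},\sigma]/(\Lambda D)$. It provides points $b_1,\ldots,b_j$ among the $a_i$ and measures $\sigma_1,\ldots,\sigma_j\in Z$ such that all singular values of $V:=([\delta_{b_r},\sigma_s])$ are at least $\theta\Lambda D$. With $t:=E(R)^{1/4}$, the Gram matrix of $t\delta_{b_1},\ldots,t\delta_{b_j},t^{-1}\sigma_1,\ldots,t^{-1}\sigma_j$ is
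$$ \begin{bmatrix}0&V\\V^*&0\end{bmatrix}+\begin{bmatrix}W_1&0\\0&W_2\end{bmatrix},\qquad
\|W_1\|,\ \|W_2\|\le\frac{j\max(C_3,\Lambda)\,D}{\sqrt{E(R)}}. $$
The first summand has $j$ eigenvalues not exceeding $-\theta\Lambda D$. So for large $R$ the sum has at least $j$ negative eigenvalues. The measures involved have at most $(p+1)j$ atoms altogether, and $p$ does not depend on $j$. Thus \eqref{linear} holds, a contradiction.
\end{proof}

\subsection{Differences of translates}

Denote by $\mu_x$ the translate of $\mu$ by $x$. The quantity $[\mu_x,\mu_y]$ need not be small when $x$ and $y$ are far apart. An estimate on average will be enough.

\begin{lemma}\label{average}
Let $H$ be a bounded continuous radial function on $\R^n$, let $\mu\in\kM_1$, and put
$$ F_H(x):=\iint H(x+u-v)\,\mu(du)\,\mu(dv). $$
There is $C$ such that for all $R>\diam\supp\mu$ and all Borel sets $S\subset B(0,R)$, of volume $|S|$,
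$$ \Bigl|\int_S\int_SF_H(x-y)\,dx\,dy\Bigr|\le CR^{n-1/2}|S|. $$
\end{lemma}
\begin{proof}
The integral does not change if $H$ is replaced with $H_R:=H\mathbf 1_{B(0,3R)}$. Write $\widehat\mu(\xi):=\int e^{i(x,\xi)}\mu(dx)$, and similarly for functions. Polar coordinates and \eqref{decay} give
$$ |\widehat{H_R}(\xi)|\le C\int_0^{3R}|\Omega_n(r|\xi|)|\,r^{n-1}dr\le C'R^{n-1/2}|\xi|^{-1/2}. $$
Since $\widehat\mu(0)=0$, we have $|\widehat\mu(\xi)|^2\le C\min(1,|\xi|^2)\le C|\xi|^{1/2}$. Thus the Fourier transform $\widehat{H_R}|\widehat\mu|^2$ of $F_{H_R}$ is $O(R^{n-1/2})$ uniformly in $\xi$. It remains to apply Plancherel's theorem.
\end{proof}

\begin{theorem}[=Theorem \ref{main}, (i)]\label{partone}
If $n\ge2$ and $m_n(g)=\infty$, then \eqref{linear} holds for some $C$.
\end{theorem}
\begin{proof}
Suppose not. Then \eqref{poly} and \eqref{camp} hold, with $k>\alpha>0$. As $m_n(g)=\infty$, there is $\mu\in\kM_k$ with $[\mu,\mu]=-1$. Let $\supp\mu\subset B(0,h)$, $h\ge1$. By \eqref{dual} and \eqref{camp}, the continuous function $x\mapsto[\mu_x,\sigma]$ is bounded for each $\sigma\in\kM$.

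We claim that every finite Borel partition of $\R^n$ has a cell containing two points $x,y$ with
\begin{equation}\label{pair}
[\mu_x,\mu_y]\ge-1/2.
\end{equation}
Put $H:=G-G*\psi_L$. This function is radial, and it is bounded by \eqref{smooth1} and \eqref{camp}. By \eqref{smooth2} and \eqref{camp}, we can fix $L\ge h$ so large that for all $x,y$
$$ \bigl|[\mu_x,\mu_y]-F_H(x-y)\bigr|\le C_1C_2\|\mu\|^2(h/L)^k(2L)^\alpha\le1/4. $$
For each $R$, some cell meets $B(0,R)$ in a set $S$ with $|S|\ge cR^n$, where $c>0$ does not depend on $R$. By Lemma \ref{average}, the mean of $F_H(x-y)$ over $S\times S$ is $O(R^{-1/2})$. For large $R$ it exceeds $-1/4$, and the claim follows.

Given $j$, we now construct $\sigma_1,\ldots,\sigma_j$ one after another. Suppose the $\sigma_l$ with $l<i$ have been chosen. Partition $\R^n$ into finitely many Borel cells on which each of the bounded functions $x\mapsto[\mu_x,\sigma_l]$, $l<i$, oscillates by at most $1/j$. Take $x,y$ in one cell satisfying \eqref{pair}, and put $\sigma_i:=\mu_x-\mu_y$. Then
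$$ [\sigma_i,\sigma_i]=-2-2[\mu_x,\mu_y]\le-1,\qquad |[\sigma_i,\sigma_l]|\le1/j,\quad l<i. $$
The Gram matrix of $\sigma_1,\ldots,\sigma_j$ is negative definite by diagonal dominance. So \eqref{linear} holds with $C=2\,\#\supp\mu$, contrary to the assumption.
\end{proof}

\section{How many negative squares does a CPD function have?}\label{secfin}

In the next two propositions we allow $n=1$. Put $\Omega_{n,\ell}(s):=\sum_{0\le l<\ell}(-1)^l\omega_ls^{2l}$, so that $|\Omega_n(s)-\Omega_{n,\ell}(s)|\le Cs^{2\ell}$. The first proposition is the radial case of a known representation \cite{GV,Sun,GHS}. We derive it in the form we need.

\begin{proposition}\label{represent}
Let $g$ be CPD of order $k$ on $\R^n$, $n\ge1$. Then $g(r)=O(r^{2k})$ as $r\to\infty$, and
\begin{equation}\label{rep}
g(r)=\int_{(0,\infty)}\bigl(\Omega_n(rt)-\mathbf 1_{\{t\le1\}}\Omega_{n,\ell}(rt)\bigr)\,\nu(dt)+\sum_{l\ge0}(-1)^l\omega_lc_lr^{2l}.
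\end{equation}
Here the sum is finite, $c_l\in\R$, $\nu$ is a positive measure on $(0,\infty)$, and $\ell\ge0$ is the least integer with $\int\min(1,t^{2\ell})\,\nu(dt)<\infty$.
\end{proposition}
\begin{proof}
For $u\in\R^n$ the convolution power $\mu=(\delta_u-\delta_0)^{*k}$ lies in $\kM_k$. Hence the function $x\mapsto[\mu_x,\mu]$ is positive definite, and so bounded. Taking $u=e_1$ and $x=re_1$, we see that the difference of $g$ of order $2k$ with step $1$ is bounded. Summation gives $g(r)=O(r^{2k})$.

Define the tempered distribution $\tau$ by $\langle\tau,\widehat f\,\rangle=\int Gf\,dx$. By Bochner's theorem,
$$ |\widehat\mu|^2\tau=(2-2\cos(u,\xi))^k\,\tau $$
is a positive measure of mass $[\mu,\mu]$. As $u$ is arbitrary, $\tau$ coincides on $\R^n\backslash\{0\}$ with a positive $O(n)$-invariant measure $\rho$. Integration over $|u|\le1$ shows that $\int\min(1,|\xi|^{2k})\,\rho(d\xi)<\infty$.

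Let $\nu$ be the image of $\rho$ under $\xi\mapsto|\xi|$, and let $I(r)$ be the integral in \eqref{rep}. If $\widehat f\in C_c^\infty(\R^n\backslash\{0\})$, then $f$ annihilates polynomials, and Fubini's theorem gives $\int I(|x|)f\,dx=\int\widehat f\,d\rho=\int Gf\,dx$. So the Fourier transform of $G-I(|\cdot|)$ is supported at the origin. This radial function is therefore a polynomial in $|x|^2$.
\end{proof}

We attach an integer $m\ge\ell$ to the representation \eqref{rep}. Let $d$ be the largest index $l\ge\ell$ with $c_l\ne0$, if there is one, and put
\begin{equation}\label{cases}
m:=\begin{cases}
\ell,&\text{if there is no such index (case A)},\\
d,&\text{if } c_d>0 \text{ (case B)},\\
d+1,&\text{if } c_d<0 \text{ (case C)}.
\end{cases}
\end{equation}
In all three cases $c_m\ge0$, and $c_l=0$ for $l>m$.

\begin{proposition}\label{index}
Let $n\ge1$, and let $g$ have the form \eqref{rep}. Then $m_n(g)=m$ and $\kappa_n^-(g)=\dim\kP_m$.
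\end{proposition}
\begin{proof}
For a bounded smooth function $\varphi$ on $\R^n$, put $\varphi^\circ(t):=\int\varphi(tu)\,\sigma_n(du)$. Let $\beta_l(\varphi)$ be the coefficient of $t^{2l}$ in the Taylor series of this even function, and set
$$ \kL(\varphi):=\int_{(0,\infty)}\Bigl(\varphi^\circ(t)-\mathbf 1_{\{t\le1\}}\sum_{l<\ell}\beta_l(\varphi)t^{2l}\Bigr)\nu(dt)+\sum_lc_l\beta_l(\varphi). $$
Formula \eqref{rep} says that $G(x)=\kL(e^{i(x,\cdot)})$. By linearity and Fubini's theorem,
\begin{equation}\label{forms}
[\mu,\mu]=\kL(|\widehat\mu|^2),\qquad \iint G(x-y)f(x)\overline{f(y)}\,dx\,dy=\kL(|\widehat f|^2)
\end{equation}
for $\mu\in\kM$ and Schwartz functions $f$.

{\it Upper bound.} For $\mu\in\kM_m$ the function $\varphi=|\widehat\mu|^2$ is nonnegative and is $O(|\xi|^{2m})$. So $\beta_l(\varphi)=0$ for $l<m$ and $\beta_m(\varphi)\ge0$, whence $[\mu,\mu]\ge0$. Thus $m_n(g)\le m$. Since $\kM_k$ has codimension $\dim\kP_k$ in $\kM$,
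$$ \kappa_n^-(g)\le\dim\kP_{m_n(g)}\le\dim\kP_m. $$
As $\dim\kP_k$ is strictly increasing in $k$, both assertions will follow from $\kappa_n^-(g)\ge\dim\kP_m$. We may assume that $m\ge1$.

The double integral in \eqref{forms} and its polarization are limits of finite Riemann sums. It is therefore enough to find a space of real test functions, of dimension $\dim\kP_m$, on which the form $Q(\varphi):=\kL(\varphi^2)$ is negative definite. Fix a smooth nonincreasing function $\chi$ on $\R_+$ which equals $1$ near $0$ and vanishes on $[1,\infty)$. Put $\chi_\varepsilon(\xi):=\chi(|\xi|/\varepsilon)$, $0<\varepsilon\le1$.

{\it Lower bound in case A.} Here $m=\ell\ge1$, and $\int_{(0,1]}t^{2m-2}\nu(dt)=\infty$ by the minimality of $\ell$. For $P\in\kP_m$,
$$ Q(P\chi_\varepsilon)=Q(P\chi_1)-\int(P^2)^\circ(t)\bigl(\chi^2(t)-\chi^2(t/\varepsilon)\bigr)\nu(dt). $$
If $P\ne0$, its lowest nonzero homogeneous part shows that $(P^2)^\circ(t)\ge ct^{2m-2}$ for small $t$, with $c>0$. So $Q(P\chi_\varepsilon)$ decreases to $-\infty$ as $\varepsilon\downarrow0$. The open sets $\{P:Q(P\chi_\varepsilon)<0\}$ increase and cover the unit sphere of $\kP_m$. By compactness one of them contains the sphere, and $\chi_\varepsilon\kP_m$ is the required space.

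{\it Lower bound in cases B and C.} For a real polynomial $P$, put $\varphi_\varepsilon(\xi):=P(\xi/\varepsilon)\chi_\varepsilon(\xi)$. Then
$$ Q(\varphi_\varepsilon)=\varepsilon^{-2\ell}\int_{(0,1]}\Theta(t/\varepsilon)\,t^{2\ell}\nu(dt)+\sum_{l\le d}c_l\beta_l(P^2)\varepsilon^{-2l}, $$
where the function
$$ \Theta(s):=s^{-2\ell}\Bigl((P^2)^\circ(s)\chi^2(s)-\sum_{l<\ell}\beta_l(P^2)s^{2l}\Bigr) $$
is bounded and tends to $0$ at infinity. Since $d\ge\ell$, dominated convergence gives
\begin{equation}\label{limitform}
\lim_{\varepsilon\to0}\varepsilon^{2d}Q(\varphi_\varepsilon)=c_d\beta_d(P^2)=c_d\sum_{s=0}^{2d}\int P_sP_{2d-s}\,d\sigma_n,
\end{equation}
where $P_s$ is the homogeneous part of $P$ of degree $s$. To $U=\sum_{s<m}U_s\in\kP_m$ assign
$$ P(\xi):=\sum_{s<m}U_s(\xi)\bigl(1-\sgn(c_d)\,|\xi|^{2(d-s)}\bigr). $$
For $s<d$ we have $P_s=U_s$, and $P_{2d-s}=-\sgn(c_d)U_s$ on the unit sphere. Moreover, $P_d=0$ in case B, and $P_d=2U_d$ in case C. In either case the limit \eqref{limitform} is at most
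$$ -2|c_d|\sum_{s<m}\int U_s^2\,d\sigma_n. $$
The quadratic forms $U\mapsto\varepsilon^{2d}Q(\varphi_\varepsilon)$ on $\kP_m$ thus converge to a negative definite form. So they are negative definite for small $\varepsilon$, which finishes the proof.
\end{proof}

\begin{theorem}[=Theorem \ref{main}, (ii)]
Let $n\ge2$ and $m=m_n(g)<\infty$. Then $\kappa_n^-(g)=\binom{n+m-1}{n}$ and $\kappa_1^-(g)=m$. Moreover, $m$ is the least integer $l\ge0$ for which $(-1)^lr^{-2l}g(r)$ has a finite nonnegative limit at infinity.
\end{theorem}
\begin{proof}
By Propositions \ref{represent} and \ref{index}, the first formula holds and $m$ is given by \eqref{cases}. Let us show that
\begin{align}
\lim_{r\to\infty}(-1)^mr^{-2m}g(r)&\in[0,\infty),\label{as1}\\
\lim_{r\to\infty}(-1)^mr^{2-2m}g(r)&\in(0,\infty]\qquad\text{if } m\ge1.\label{as2}
\end{align}
By \eqref{decay} and dominated convergence, the integral $I(r)$ in \eqref{rep} is $o(r^{2\ell})$. So the limit in \eqref{as1} equals $\omega_mc_m\ge0$. In cases B and C we also get $g(r)\sim(-1)^d\omega_dc_dr^{2d}$, which gives \eqref{as2}.

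Consider case A with $m=\ell\ge1$. The Taylor polynomials of the cosine bound it alternately from above and below on the whole line. Averaging over the sphere gives $(-1)^\ell(\Omega_n-\Omega_{n,\ell})\ge0$. Besides,
$$ \lim_{r\to\infty}(-1)^\ell r^{2-2\ell}\bigl(\Omega_n(rt)-\Omega_{n,\ell}(rt)\bigr)=\omega_{\ell-1}t^{2\ell-2},\qquad t>0, $$
and the right-hand side is not $\nu$-integrable over $(0,1]$. The integral over $(1,\infty)$ and the polynomial in \eqref{rep} are $O(r^{2\ell-2})$. By Fatou's lemma, the limit in \eqref{as2} is $+\infty$.

Relations \eqref{as1} and \eqref{as2} yield the last assertion of the theorem.

By restriction to a line, $m_1(g)\le m$. So Propositions \ref{represent} and \ref{index} with $n=1$ give $\kappa_1^-(g)=m_1(g)$. Suppose that $m_1(g)<m$, so that $g$ is CPD of order $q:=m-1$ on $\R$. Then $g(r)=O(r^{2q})$, and by \eqref{as2}
$$ (-1)^qr^{-2q}g(r)\to-c,\qquad 0<c<\infty. $$
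If $q=0$, take $\mu=\sum_{i=1}^N\delta_{ir}$. As $r\to\infty$, we have $[\mu,\mu]\to Ng(0)-N(N-1)c$, which is negative for large $N$. If $q\ge1$, take $\mu=(\delta_r-\delta_0)^{*q}\in\kM_q$. Then
$$ r^{-2q}[\mu,\mu]=r^{-2q}\sum_{|i|\le q}(-1)^i\binom{2q}{q+i}g(|i|r)\to-c\,(2q)!<0. $$
Both cases are impossible, so $m_1(g)=m$.
\end{proof}

Theorem \ref{partone} and the two propositions also give an indefinite version of Schoenberg's theorem.

\begin{corollary}
Let $n\ge2$. Then $\kappa_n^-(g)<\infty$ if and only if $g$ has the form \eqref{rep}.
\end{corollary}

\begin{remark}
If $g(r)=o(r^2)$, the limit condition holds with $l=1$, so $\kappa_n^-(g)\in\{0,1,\infty\}$ for all $n\ge2$. For functions with a finite limit at infinity this was noted in \cite[Remark 5.2]{GMO}.
\end{remark}

\section{Examples}\label{secex}

\begin{example}
For $m\in\N$ the function $g(r)=(-1)^mr^{2m-1}$ is CPD of order $m$ in every dimension \cite{Mic}. The least $l$ satisfying the limit condition of Theorem \ref{main} is $m$. Hence $\kappa_n^-(g)=\binom{n+m-1}{n}$, and all the values allowed by the theorem are attained.
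\end{example}

The other two examples rest on an upper bound for $\kappa^-(g,X)$.

\begin{lemma}\label{trace}
Let $n\ge1$ and $g(r)=e^{-r}-f(r)$, where $f(|x|)=\int e^{i(x,\xi)}\rho(d\xi)$ for a finite positive $O(n)$-invariant measure $\rho$ on $B(0,1)\subset\R^n$. Then for all finite $X\subset\R^n$
$$ \kappa^-(g,X)\le C_nf(0)\,\#X. $$
\end{lemma}
\begin{proof}
Recall that $e^{-|x|}=\int e^{i(x,\zeta)}w_n(\zeta)\,d\zeta$, where $w_n$ is a positive multiple of $(1+|\zeta|^2)^{-(n+1)/2}$. Let $j=\kappa^-(g,X)\ge1$. Take a $j$-dimensional space of measures on $X$ on which $[\cdot,\cdot]$ is negative definite. Choose a basis $\mu_1,\ldots,\mu_j$ of it whose Fourier transforms are orthonormal in $L^2(w_n\,d\zeta)$. Then $\int|\widehat\mu_s|^2d\rho>1$ for each $s$.

Fix a partition of unity formed by the integer translates of a smooth compactly supported function. For $|\xi|\le1$, let $u(x)$ be $e^{i(x,\xi)}$ times the sum of those members whose supports meet $X$. The derivatives of $u$ up to order $n$ are bounded uniformly in $X$ and $\xi$, and $\supp u$ has volume $O(\#X)$. Write $u=\widehat v$. Since $(n+1)/2\le n$, Plancherel's theorem gives $\int|v|^2w_n^{-1}d\zeta\le C_n\#X$. As
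$$ \widehat\mu_s(\xi)=\int u\,d\mu_s=\int\widehat\mu_s(\zeta)v(\zeta)\,d\zeta, $$
Bessel's inequality yields $\sum_s|\widehat\mu_s(\xi)|^2\le C_n\#X$. Integration against $\rho$, which has mass $f(0)$, gives the result.
\end{proof}

\begin{example}
Let $n\ge2$ and $g_\varepsilon(r):=e^{-r}-\varepsilon\,\Omega_{n+1}(r)$. The projection of $\sigma_{n+1}$ onto $\R^n$ has density proportional to $(1-|\xi|^2)^{-1/2}$ in the unit ball, which is unbounded. Its projection onto $\R^{n-1}$ has constant density in the unit ball. By Bochner's theorem, $g_\varepsilon\in\Phi_{n-1}\backslash\Phi_n$ for all small $\varepsilon>0$. By Lemma \ref{trace},
$$ \kappa^-(g_\varepsilon,X)\le C_n\varepsilon\,\#X,\qquad X\subset\R^n. $$
So the constant in \eqref{linear} must depend on $g$, even within the class $\Phi_{n-1}\backslash\Phi_n$.
\end{example}

\begin{example}\label{line}
Both conclusions of Theorem \ref{main}, (i), fail on the line. For $g(r)=-\cos r$ we have $[\mu,\mu]=-|\widehat\mu(1)|^2$. So $m_1(g)=\infty$, although $\kappa_1^-(g)=2$. Next, let
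$$ g(r):=e^{-r}-\sum_{s=1}^\infty2^{-s}\cos\frac rs. $$
The function $g(|\cdot|)$ is the Fourier transform of a finite signed measure $\tau$ with negative atoms at the points $1/s$. The form $\int\varphi^2d\tau$ is negative definite on the span of $j$ sufficiently narrow disjoint bumps centered at $1,1/2,\ldots,1/j$. As in the proof of Proposition \ref{index}, this gives $\kappa_1^-(g)=\infty$. However, the first $J$ cosines contribute a matrix of rank at most $2J$, so by Lemma \ref{trace}
$$ \kappa^-(g,X)\le2J+C\,2^{-J}\#X,\qquad J\in\N,\quad X\subset\R. $$
Thus $\kappa^-(g,X)$ is unbounded, but it is $O(\log\#X)$.
\end{example}

\end{document}
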